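\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\R}{\mathsf{R}}
\newcommand{\Corr}{\mathsf{Corr}}
\newcommand{\Sel}{\mathsf{Sel}}
\newcommand{\Gap}{\mathsf{Gap}}
\newcommand{\TV}{\mathsf{TV}}
\newcommand{\Ch}{\mathsf{H}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\eps}{\epsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{fact}{Fact}
\newtheorem{claim}{Claim}

\title{Many Samples Do Not Help at Any Error}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Bassilakis, Drucker, G\"o\"os, Hu, Ma, and Tan showed that every boolean function $f$ has distributions $\D_0,\D_1$ over its $0$- and $1$-inputs such that telling $\D_0^\infty$ from $\D_1^\infty$ with bounded error takes $\Omega(\R(f))$ queries. We prove the tight statement for every error: for each $\eps\in[0,1/2)$ some pair requires $\Omega(\R_\eps(f))$ queries at error $\eps$, with an absolute constant. We also determine how far the statement extends. With two different positive error probabilities, the loss is bounded exactly when both stay bounded away from~$1$. For functions with $m$ output values and $\eps\le1/3$, many samples save at most a factor $O(\log m)$, and for constant $\eps$ they can save that much.
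\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $\R_\eps(f)$ be the worst-case number of queries that a randomized decision tree needs to compute a (partial) boolean function $f$ with error at most $\eps$ on every input, and let $\R\coloneqq\R_{1/3}$. Yao's principle~\cite{Yao77} says that a single input distribution witnesses this cost. It holds for every $\eps$, however close to $0$ or to $1/2$. This paper shows that its many-sample strengthening holds on the same range.

\subsection{Correlated samples problem}

A \emph{pair} for $f$ consists of a distribution $\D_0$ on $f^{-1}(0)$ and a distribution $\D_1$ on $f^{-1}(1)$. In the \emph{correlated samples problem} of Bassilakis et al.~\cite{BDG+20}, a uniform bit $b$ is hidden. An algorithm may query as many independent samples from $\D_b$ as it likes, and it has to guess $b$. Let $\Corr_\eps(f)$ be the number of queries needed for error at most $\eps$, maximized over all pairs. Clearly $\Corr_\eps(f)\le\R_\eps(f)$.

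Extra samples can help a great deal against a particular pair, for instance when the pair produces an easy input with small probability~\cite{Sha03}. The main theorem of~\cite{BDG+20} is that they do not help against the hardest pair when the error is constant: $\Corr_{1/3}(f)=\Theta(\R(f))$.

\paragraph{Other error probabilities.}
Combined with amplification, that theorem gives
\begin{align*}
\Corr_\eps(f)&\ge\Omega(\R(f)) &&\text{for }\eps\le1/3,\\
\Corr_{(1-\rho)/2}(f)&\ge\Omega(\rho^2\,\R(f)) &&\text{for bias }\rho\le 1/3.
\end{align*}
To our knowledge these were the best general bounds. The first can fall short of $\R_\eps(f)$ by a factor $\log(1/\eps)$, as it does for majority with a constant gap. The second can fall short of $\R_{(1-\rho)/2}(f)$ by a factor $1/\rho^2$, as it does for parity. So they leave open whether fresh samples make it cheaper to reach very high confidence, or to gain a very small advantage.

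\subsection{Main result}

We remove both losses.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that for every partial boolean function $f$ and every $\eps\in[0,1/2)$,
\[
\Corr_\eps(f)~\le~\R_\eps(f)~\le~C\cdot\Corr_\eps(f).
\]
\end{theorem}

The error is the same on both sides, and it may depend arbitrarily on $f$. As in Yao's principle, the hard pair depends on $\eps$. This is unavoidable even with one sample~\cite{BB20a}. We have not optimized $C$.

The proof chooses an input distribution \emph{together with a query budget}, so as to optimize a penalized measure of hardness. Making a few queries leads to another distribution and another budget, and these cannot beat the optimum. That limits how fast an algorithm can learn about one sample. We choose the penalty so that these limits add up over samples.

\subsection{Extension 1: Unequal errors}

Does Theorem~\ref{thm:main} hold along the whole trade-off between the two kinds of error? An algorithm has \emph{errors $(\alpha,\beta)$} if it accepts with probability at most $\alpha$ when the answer is $0$, and rejects with probability at most $\beta$ when the answer is $1$. Define $\R_{\alpha,\beta}$ and $\Corr_{\alpha,\beta}$ accordingly, with randomized algorithms in both cases. Let
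\[
\Gap(\alpha,\beta)~\coloneqq~\sup_f\,\R_{\alpha,\beta}(f)/\Corr_{\alpha,\beta}(f).
\]

\begin{theorem}\label{thm:unequal}
Let $\alpha,\beta\ge0$ with $\alpha+\beta<1$, and put $\tau\coloneqq1-\max\{\alpha,\beta\}$.
\begin{enumerate}
\item If $\alpha=0$ or $\beta=0$, then $\Gap(\alpha,\beta)\le4$.
\item Otherwise $\Omega(\tau^{-1/6})\le\Gap(\alpha,\beta)\le O(\tau^{-1})$, with absolute constants.
\end{enumerate}
\end{theorem}

This identifies exactly the sets of error pairs on which the gap is bounded. We do not determine the exponent of $\tau$.

\subsection{Extension 2: Many outputs}

Suppose $f$ takes $m\ge2$ values. A value $y$ is drawn from a prior, the algorithm queries independent samples from a distribution $\D_y$ on $f^{-1}(y)$, and it has to output $y$. Let $\Corr^*_\eps(f)$ be the $\eps$-error query complexity of this task, maximized over the prior and the family $(\D_y)_y$. For boolean $f$ it lies between $\Corr_\eps(f)$ and $\R_\eps(f)$. For large $m$, many samples do help, even against the hardest family.

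\begin{theorem}\label{thm:many}
\leavevmode
\begin{enumerate}
\item $\R_\eps(f)\le O(\log m)\cdot\Corr^*_\eps(f)$ for every $m$-valued partial function $f$ and every $\eps\le1/3$.
\item For every large $m$, some partial function $f$ with at most $m$ values has $\Corr^*_{1/3}(f)=O(\log^2m)$ and $\R(f)=\Omega(\log^3m)$.
\end{enumerate}
\end{theorem}

So the largest possible saving at bounded error is $\Theta(\log m)$. We do not know whether the factor $\log m$ remains tight as $\eps\to0$.

\subsection{Application: Selection problem}

In the \emph{selection problem} of~\cite{BDG+20}, the algorithm queries independent samples $x^1,x^2,\ldots$ from one distribution and outputs $(i,f(x^i))$ for an index $i$ of its choice. Let $\Sel_\eps(f)$ be the $\eps$-error query complexity for the hardest distribution. It was shown in~\cite{BDG+20} that $\Sel_{1/3}(f)=\Theta(\R(f))$, and that selection lacks efficient error reduction for a fixed distribution. We can nevertheless handle every error.

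\begin{corollary}\label{cor:sel}
$\Sel_\eps(f)=\Theta(\R_\eps(f))$ for every partial boolean $f$ and every $\eps\in[0,1/2)$, with absolute constants.
\end{corollary}

\subsection{Related work}

The closest work is~\cite{BDG+20} and the independent work of Ben-David and Blais~\cite{BB20a,BB20b}. The latter gives a pair for which the squared Hellinger distance between transcripts is $O(\mathrm{cost}/\R(f))$. This also yields the two bounds displayed above, but it says nothing once the cost is much larger than $\R(f)$. For \emph{expected} cost, a distributional characterization fails at small bias~\cite{BBGM22}; our measures are all worst-case. Selection has also been studied through direct products~\cite{BB25} and for deterministic communication~\cite{CKMS26}.

We use several earlier ideas. That a hypothesis about all pairs can be applied again to the conditional pair after some queries is the basis of the bootstrapping argument in~\cite{BDG+20}. Weighting a leaf exponentially in its depth, so that a bound multiplies over instances, is the idea behind the discounted score of~\cite{BB25}; see also the martingale arguments of Drucker~\cite{Dru12}. Lemma~\ref{lem:helper} is proved by Burkholder's method of separately concave functions~\cite{Bur84}. The example in Theorem~\ref{thm:many} uses a form of cheat sheets~\cite{ABK16}.

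\subsection{Roadmap}

Section~\ref{sec:transfer} states two transfer lemmas and derives Theorem~\ref{thm:main} from them. They are proved in Sections~\ref{sec:error} and~\ref{sec:bias}. Sections~\ref{sec:unequal} and~\ref{sec:many} treat the two extensions, and Section~\ref{sec:sel} treats selection.

\section{Preliminaries}

Functions are non-constant and have a domain $X\subseteq\{0,1\}^n$. Trees are deterministic unless we say otherwise, and ``depth $h$'' means depth at most $h$. A \emph{path} $v$ is a sequence of queries to one sample together with their answers. We write $|v|$ for its length, and we also use $v$ for the set of inputs consistent with it.

A leaf $\ell$ of a tree on $k$ samples splits into paths $\ell_1,\ldots,\ell_k$, one for each sample. For $\bb\in\{0,1\}^k$ let $\D_\bb\coloneqq\D_{b_1}\times\cdots\times\D_{b_k}$, so that $\D_\bb(\ell)=\prod_j\D_{b_j}(\ell_j)$. The complement of $\bb$ is $\bar\bb$.

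We measure the success of a tree $T$ by total variation distance and by the Chernoff coefficient~\cite{Che52} of order $s\in(0,1]$:
\[
\TV_T(P,P')\coloneqq\frac12\sum_\ell|P(\ell)-P'(\ell)|,
\qquad
\Ch_s(T)\coloneqq\sum_\ell\D_0^k(\ell)^{1-s}\,\D_1^k(\ell)^s .
\]
Here $\ell$ ranges over the leaves of $T$, and $0^0\coloneqq0$. By Cauchy--Schwarz,
\begin{equation}\label{eq:bc}
\Ch_{1/2}(T)=\sum_\ell\sqrt{\D_\bb(\ell)\D_{\bar\bb}(\ell)}\le\sqrt{1-\TV_T(\D_\bb,\D_{\bar\bb})^2}\qquad\text{for every }\bb .
\end{equation}
Suppose a randomized tree distinguishes $\D_0^k$ from $\D_1^k$ with errors $(\alpha,\beta)$. Then some tree in its support has $\TV_T(\D_0^k,\D_1^k)\ge1-\alpha-\beta$. For each $s\in(0,1)$, H\"older's inequality shows that some tree in its support has $\Ch_s(T)\le\alpha^{1-s}+\beta^s$.

\begin{fact}\label{fact:minimax}
Let $a_0,a_1>0$. Suppose every pair has a single-sample tree of depth $q$ with $\sum_\ell\min\{a_0\D_0(\ell),a_1\D_1(\ell)\}\le c$. Then some randomized tree of depth $q$ satisfies $a_0\,\mathrm{err}(x_0)+a_1\,\mathrm{err}(x_1)\le c$ for all $x_0\in f^{-1}(0)$ and $x_1\in f^{-1}(1)$.
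\end{fact}

This is the minimax theorem for the game in which the adversary picks $(x_0,x_1)$. The payoff of a mixed strategy depends only on its two marginals.

Finally, the least worst-case error achievable at a given depth is attained. A bound on $\R_\eps(f)$ that holds for all $\eps>0$ therefore holds for $\eps=0$, and likewise for $\R_{0,\beta}(f)$. So the zero-error cases of our upper bounds follow from the others, and we do not treat them separately.

\section{From Many Samples to One}\label{sec:transfer}

The following two lemmas are the core of the paper. The first is used at small error and the second at small bias.

\begin{lemma}\label{lem:chernoff}
Let $s\in(0,1]$ and $\eta\in(0,1)$, and let $r,h\ge1$ be integers. Suppose every pair has a many-sample tree of depth $h$ with $\Ch_s\le\eta$. Then every pair has a single-sample tree of depth $(3r+1)h$ with $\Ch_s\le\eta^r$.
\end{lemma}

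\begin{lemma}\label{lem:tv}
Let $\gamma>0$ and $h\ge1$. Suppose some pair has $\TV_T(\D_0,\D_1)\le\gamma$ for all single-sample trees $T$ of depth $2h$. Then some pair, possibly a different one, has $\TV_T(\D_\bb,\D_{\bb'})\le10^4\gamma$ for all many-sample trees $T$ of depth $h$ and all $\bb,\bb'$.
\end{lemma}

The constant lost in Lemma~\ref{lem:tv} can be recovered by amplification. We say that an algorithm has \emph{bias} $\rho$ if its error is at most $(1-\rho)/2$.

\begin{lemma}\label{lem:amplify}
Let $0<\rho\le0.99$. Suppose every pair has a depth-$h$ tree $T$ and a string $\bb$ with $\TV_T(\D_\bb,\D_{\bar\bb})\ge\rho/4$. Then $\R_{(1-\rho)/2}(f)\le O(h)$.
\end{lemma}

\begin{proof}
Put $\gamma\coloneqq\rho/(5\cdot10^4)$. By Lemma~\ref{lem:tv}, every pair has a single-sample tree of depth $2h$ with total variation distance above $\gamma$. By Fact~\ref{fact:minimax}, some randomized tree of depth $2h$ accepts $0$-inputs with probability at most $p$ and $1$-inputs with probability at least $p+\gamma$, for some $p\ge0$. With probability $1/2$ run this tree, and otherwise accept with probability $1-p-\gamma/2$. The resulting algorithm has bias $\gamma/2=10^{-5}\rho$ on every input.

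For odd $r$, let $M_r(x)$ be the bias of the majority of $r$ independent runs of bias $x$. The derivative of $M_r$ is proportional to $(1-x^2)^{(r-1)/2}$, so $M_r$ is increasing and concave on $[0,1]$, with $M_r(0)=0$. Fix an absolute constant $r$ with $M_r(0.99\cdot10^{-5})\ge0.99$. Concavity gives $M_r(10^{-5}\rho)\ge\rho$.
\end{proof}

We prove the main theorem in a slightly stronger form, which will also cover selection.

\begin{lemma}\label{lem:general}
Let $0<\eps<1/2$. Suppose every pair has a depth-$h$ tree $T$ and a string $\bb$ with $\TV_T(\D_\bb,\D_{\bar\bb})\ge1-2\eps$. Then $\R_\eps(f)\le O(h)$.
\end{lemma}

\begin{proof}
If $\eps>1/4$, apply Lemma~\ref{lem:amplify} with $\rho=1-2\eps$. If $\eps\le1/4$, then (\ref{eq:bc}) gives $\Ch_{1/2}(T)\le\eta\coloneqq\sqrt{4\eps(1-\eps)}$. We have $\eta^{10}\le\eps$, because $4^5\eps^4(1-\eps)^5$ is increasing on $(0,1/4]$ and is below $1$ at $\eps=1/4$. By Lemma~\ref{lem:chernoff} with $r=10$, every pair has a single-sample tree of depth $31h$ with
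\[
\sum_\ell\min\{\D_0(\ell),\D_1(\ell)\}\le\Ch_{1/2}\le\eps .
\]
Fact~\ref{fact:minimax} gives $\R_\eps(f)\le31h$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A tree that solves the correlated samples problem with error $\eps$ has $\TV_T(\D_0^k,\D_1^k)\ge1-2\eps$. Apply Lemma~\ref{lem:general} with $h=\Corr_\eps(f)$.
\end{proof}

\section{Small Error}\label{sec:error}

We construct a randomized strategy for answering queries that keeps the value of $f$ in doubt. We allow any finite output set $Y$, since the construction is used again in Section~\ref{sec:many}.

\subsection{A responder}

A \emph{responder} $Q$ is a rule that takes a path and a further query and returns a random answer. We write $Q(v)$ for the product of the probabilities of the answers along a path $v$. If independent copies of $Q$ answer the queries to different samples, then a tree reaches its leaf $\ell$ with probability $Q(\ell)\coloneqq\prod_jQ(\ell_j)$.

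For a nonnegative measure $\mu$ on $X$, let $\mu|_v$ be its restriction to $v$, without normalization. Let $\mu[v]\in\mathbb R_{\ge0}^Y$ be the vector with entries $\mu(v\cap f^{-1}(y))$. Fix a function $\Phi\colon\mathbb R^Y_{\ge0}\to\mathbb R_{\ge0}$ with $\Phi(ca)=c\,\Phi(a)$ for all $c\ge0$. Write $\Phi(\mu)\coloneqq\Phi(\mu[X])$, and define
\[
V_t(\mu)\coloneqq\min_{T\text{ of depth }t}\ \sum_\ell\Phi(\mu[\ell]),
\]
where $T$ ranges over single-sample trees. The tree with no queries shows that $V_t(\mu)\le\Phi(\mu)$.

\begin{lemma}\label{lem:responder}
Let $\lambda>0$ and $q\ge h\ge1$. Suppose $V_q(\mu')>e^{-\lambda(q-h)}\Phi(\mu')$ for some $\mu'$. Then there are a measure $\mu$ with $\Phi(\mu)>0$ and a responder $Q$ such that
\[
Q(v)\le e^{2\lambda|v|}\,\frac{\Phi(\mu[v])}{\Phi(\mu)}\qquad\text{for every path $v$ with }|v|\le h .
\]
\end{lemma}

\begin{proof}
Let $M$ be the supremum of $e^{\lambda t}V_t(\mu)/\Phi(\mu)$ over $t\in\{0,\ldots,q\}$ and all $\mu$ with $\Phi(\mu)>0$. Then $e^{\lambda h}<M\le e^{\lambda q}$. Moreover,
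\begin{equation}\label{eq:sup}
V_{t'}(\nu)\le Me^{-\lambda t'}\Phi(\nu)\qquad\text{for all $t'\le q$ and all measures $\nu$},
\end{equation}
since both sides vanish when $\Phi(\nu)=0$. Choose $(\mu,t)$ whose value exceeds both $e^{\lambda h}$ and $Me^{-\lambda}$. As $V_t(\mu)\le\Phi(\mu)$, we have $t>h$.

Put $W(v)\coloneqq V_{t-|v|}(\mu|_v)$, which is positive for the empty path. Suppose $|v|<h$, $W(v)>0$, and the next query extends $v$ to $v0$ or $v1$. An optimal tree for $\mu|_v$ is at least as good as one that starts with this query, so $W(v)\le W(v0)+W(v1)$. Let $Q$ answer $\sigma$ with probability
\[
\frac{W(v\sigma)}{W(v0)+W(v1)}\le\frac{W(v\sigma)}{W(v)} .
\]
Paths with $W(v)=0$ are never reached. Multiplying along a path and using (\ref{eq:sup}),
\[
Q(v)\le\frac{V_{t-|v|}(\mu|_v)}{V_t(\mu)}
\le\frac{Me^{-\lambda(t-|v|)}\Phi(\mu[v])}{Me^{-\lambda}e^{-\lambda t}\Phi(\mu)}
=e^{\lambda(|v|+1)}\frac{\Phi(\mu[v])}{\Phi(\mu)} .
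\]
This proves the bound for $|v|\ge1$. For the empty path both sides equal $1$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:chernoff}}

Take $\Phi(a_0,a_1)\coloneqq a_0^{1-s}a_1^s$, $\lambda\coloneqq\ln(1/\eta)/(3h)$, and $q\coloneqq(3r+1)h$. Suppose some pair $(\D_0',\D_1')$ violates the conclusion. Then $\mu'\coloneqq\D_0'+\D_1'$ has $\Phi(\mu')=1$ and $V_q(\mu')>\eta^r=e^{-\lambda(q-h)}$.

Let $\mu$ and $Q$ be given by Lemma~\ref{lem:responder}. Since $\Phi(\mu)>0$, we can write $\mu=a_0\D_0+a_1\D_1$ for a pair $(\D_0,\D_1)$ and $a_0,a_1>0$. Then $\Phi(\mu[v])/\Phi(\mu)=\D_0(v)^{1-s}\D_1(v)^s$. For every many-sample tree $T$ of depth $h$,
\[
1=\sum_\ell\prod_jQ(\ell_j)\le e^{2\lambda h}\sum_\ell\prod_j\D_0(\ell_j)^{1-s}\D_1(\ell_j)^s=e^{2\lambda h}\,\Ch_s(T).
\]
So $\Ch_s(T)\ge\eta^{2/3}>\eta$ for this pair, which contradicts the hypothesis.\qed

\section{Small Bias}\label{sec:bias}

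We now prove Lemma~\ref{lem:tv}, and we may assume $\gamma\le1/4$. An algorithm can collect bias in two ways. Many small shifts of the posterior add up in squares, whereas rare large shifts add up linearly. We track both with the function
\[
\psi(x)\coloneqq\sqrt{x^2+\gamma^2}-\gamma=\frac{x^2}{\sqrt{x^2+\gamma^2}+\gamma},
\]
which is quadratic below scale $\gamma$ and linear above it. Note that $0\le\psi(x)\le|x|\le\psi(x)+\gamma$, and that $\psi(cx)\le4\psi(x)$ when $|c|\le2$.

\subsection{Choosing the hard pair}

For a probability distribution $\mu$ on $X$, let $z(\mu)\coloneqq\mu(f^{-1}(1))-\mu(f^{-1}(0))$, and let $\mu_v$ be $\mu$ conditioned on $v$. Define
\[
B_t(\mu)\coloneqq\max_{T\text{ of depth }t}\ \E_{\ell}\,|z(\mu_\ell)|,
\]
where $\ell$ is the leaf reached by one sample from $\mu$. This is the best bias achievable with $t$ queries. It is continuous in $\mu$, and $B_t(\mu)\ge|z(\mu)|$. Let $(\mu,t)$ minimize
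\[
F(\mu,t)\coloneqq B_t(\mu)-\tfrac12\psi(z(\mu))-\gamma t/h
\]
over all distributions $\mu$ and all $t\in\{0,\ldots,2h\}$. Put $z\coloneqq z(\mu)$.

The balanced mixture of the pair in the hypothesis, with budget $2h$, has $F\le\gamma-2\gamma=-\gamma$. On the other hand, $F(\mu,t)\ge|z|/2-\gamma t/h$. Hence $|z|/2\le\gamma(t/h-1)$, which gives
\[
t\ge h\qquad\text{and}\qquad|z|\le2\gamma\le1/2 .
\]
Our hard pair $(\D_0,\D_1)$ is $\mu$ conditioned on $f=0$ and on $f=1$. Let $\delta(v)\coloneqq z(\mu_v)-z$.

\begin{claim}\label{cl:single}
Every single-sample tree of depth $h$, run on $\mu$, satisfies $\E\,\psi(\delta(\ell))\le40\gamma\,\E|\ell|/h$.
\end{claim}

\begin{proof}
Running the tree and then continuing optimally shows that $\E\,B_{t-|\ell|}(\mu_\ell)\le B_t(\mu)$. By minimality, $F(\mu_\ell,t-|\ell|)\ge F(\mu,t)$ at every reachable leaf. Taking expectations,
\begin{equation}\label{eq:drift}
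\E\,\psi(z+\delta(\ell))-\psi(z)\le2\gamma\,\E|\ell|/h .
\end{equation}
For real $x$, let $\varphi$ be the angle between the plane vectors $w\coloneqq(z,\gamma)$ and $w'\coloneqq(z+x,\gamma)$. Then $\sin\varphi=\gamma|x|/(\|w\|\|w'\|)$. Also $\|w\|\le\sqrt5\gamma$ and $\|w'\|\le\sqrt5\gamma+|x|$. Therefore
\begin{align*}
\psi(z+x)-\psi(z)-\psi'(z)x
&=\|w'\|(1-\cos\varphi)\ \ge\ \tfrac12\|w'\|\sin^2\varphi\\
&\ge\frac{x^2}{10(\sqrt5\gamma+|x|)}\ \ge\ \frac{\psi(x)}{20}.
\end{align*}
Substitute $x=\delta(\ell)$, take expectations, and use $\E\,\delta(\ell)=0$ and (\ref{eq:drift}).
\end{proof}

\subsection{Adding up the samples}

Let $T$ be a depth-$h$ tree on $k$ samples, and run it on $\mu^k$. Fixing all samples except the $j$-th turns $T$ into a single-sample tree of depth $h$. Apply Claim~\ref{cl:single} to that tree, average over the fixed samples, and sum over $j$. Since $\sum_j|\ell_j|\le h$,
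\[
\sum_j\E\,\psi(\delta(\ell_j))\le40\gamma .
\]
By Bayes' rule, $\D_1(v)/\mu(v)=1+\delta(v)/(1+z)$ and $\D_0(v)/\mu(v)=1-\delta(v)/(1-z)$. So for any fixed $\bb$,
\[
\frac{\D_\bb(\ell)}{\mu^k(\ell)}=\prod_j(1+u_j),\qquad u_j\coloneqq c_j\,\delta(\ell_j),
\]
where the $c_j$ are constants with $|c_j|\le2$. Thus $\sum_j\E\,\psi(u_j)\le160\gamma$. Also $|u_j|\le3$, which gives $u_j^2\le4\psi(u_j)$.

Next we linearize the product:
\[
\Big(1-\prod_j(1+u_j)\Big)_+\le\Big|\sum_ju_j\Big|+4\sum_ju_j^2 .
\]
If some $|u_j|>1/2$, this holds because the left side is at most $1$. Otherwise it follows from $\ln(1+u)\ge u-u^2$ and $1-e^x\le-x$.

As $T$ runs, the samples remain independent given the answers so far. Each query therefore changes a single $u_j$, by an amount of conditional mean zero. Lemma~\ref{lem:helper} below applies and gives
\[
\TV_T(\D_\bb,\mu^k)=\E\Big(1-\prod_j(1+u_j)\Big)_+\le\gamma+\big(\tfrac72+16\big)\cdot160\gamma<5000\gamma .
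\]
The triangle inequality completes the proof of Lemma~\ref{lem:tv}.\qed

\subsection{A martingale inequality}

\begin{lemma}\label{lem:helper}
Let $(u_1,\ldots,u_k)$ be the final value of a finite martingale that starts at $0$. Suppose each step changes only one coordinate, which is determined by the past. Then
\[
\E\Big|\sum_ju_j\Big|\le\gamma+\frac72\sum_j\E\,\psi(u_j).
\]
\end{lemma}

\begin{proof}
Let $c(x)\coloneqq\gamma\psi'(x)=\gamma x/\sqrt{x^2+\gamma^2}$. We have $|\psi'|\le1$ and $\psi''(x)=\gamma^2(x^2+\gamma^2)^{-3/2}\le1/\gamma$. Moreover,
\[
c'=\gamma\psi'',\qquad
|c''(x)|=\frac{3\gamma|x|}{x^2+\gamma^2}\,\psi''(x)\le\frac32\psi''(x),\qquad
|x-c(x)|=|\psi'(x)|\,\psi(x)\le\psi(x).
\]
Put $S\coloneqq\sum_jc(u_j)$ and $G(u)\coloneqq\psi(S)-\frac52\sum_j\psi(u_j)$. Then
\[
\frac{\partial^2G}{\partial u_j^2}=\psi''(S)\,c'(u_j)^2+\psi'(S)\,c''(u_j)-\tfrac52\psi''(u_j)\le\big(1+\tfrac32-\tfrac52\big)\psi''(u_j)=0 .
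\]
So $G$ is concave in each coordinate. Applying Jensen's inequality at every step gives $\E\,G(u)\le G(0)=0$. To finish, note that $|\sum_ju_j|\le\gamma+\psi(S)+\sum_j\psi(u_j)$.
\end{proof}

\section{Extension 1: Unequal Errors}\label{sec:unequal}

We prove Theorem~\ref{thm:unequal}. Negating $f$ if necessary, assume $\alpha\le\beta$. Then $\tau=1-\beta$ is the required acceptance probability on $1$-inputs. We have $\alpha<\tau$ and $\alpha+\tau\le1$.

\subsection{Upper bounds}

Let $h\coloneqq\Corr_{\alpha,\beta}(f)$.

\paragraph{One-sided error.}
Let $\alpha=0<\beta$. A tree that never accepts under $\D_0^k$ has $\Ch_1$ at most its rejection probability under $\D_1^k$. So every pair has a depth-$h$ tree with $\Ch_1\le\beta$. By Lemma~\ref{lem:chernoff} with $r=1$, every pair has a single-sample tree of depth $4h$ with $\Ch_1\le\beta$. Take $\D_0$ with full support, and accept exactly at the leaves with $\D_0(\ell)=0$. This tree accepts no $0$-input, and it rejects under $\D_1$ with probability at most $\beta$. The minimax theorem, applied to trees that accept no $0$-input, gives $\R_{0,\beta}(f)\le4h$.

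\paragraph{Two small errors.}
We show that
\begin{equation}\label{eq:square}
\R_{a^2,b^2}(f)\le25\,\Corr_{a,b}(f)\qquad\text{for all }a,b\in(0,1/16].
\end{equation}
Choose $s\in(0,1)$ with $a^{1-s}=b^s\eqqcolon\eta$. One of the two exponents is at least $1/2$, so $\eta\le1/4$. Every pair has a tree of depth $\Corr_{a,b}(f)$ with $\Ch_s\le2\eta\le\sqrt\eta$. By Lemma~\ref{lem:chernoff} with $r=8$, every pair has a single-sample tree of $25$ times that depth with $\Ch_s\le\eta^4$. For this tree,
\[
\sum_\ell\min\{\D_0(\ell)/a^2,\ \D_1(\ell)/b^2\}\le\frac{\Ch_s}{a^{2(1-s)}b^{2s}}\le1 .
\]
Fact~\ref{fact:minimax} now gives (\ref{eq:square}).

\paragraph{The case $0<\alpha\le\tau/100$.}
If $\beta\le1/16$, use (\ref{eq:square}) directly. Otherwise take the \textsc{Or} of $r\coloneqq\lceil3/\tau\rceil\le4/\tau$ runs on fresh samples. This has errors $(a,1/16)$ with $a\coloneqq4\alpha/\tau\le1/25$. By (\ref{eq:square}), some algorithm for $f$ of cost $25rh$ has errors $(a/25,1/16)$. Run it with probability $16\tau/15$, and reject otherwise. The result has errors $(\alpha,\beta)$.

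\paragraph{The case $\alpha>\tau/100$.}
Put $\rho\coloneqq(\tau-\alpha)/(\tau+\alpha)<0.99$, and take the \textsc{Or} of $r\coloneqq\lceil1/(2\tau)\rceil$ runs. The two acceptance probabilities now differ by at least
\[
(1-\alpha)^r-(1-\tau)^r\ge r(\tau-\alpha)(1-\tau)^{r-1}\ge\frac{\tau-\alpha}{4\tau}\ge\frac\rho4 .
\]
By Lemma~\ref{lem:amplify}, some algorithm for $f$ of cost $O(rh)$ has bias $\rho$. Run it with probability $\tau+\alpha$, and reject otherwise. The result has errors $(\alpha,\beta)$.

\subsection{Lower bound}

Let $0<\alpha<\tau<1/4$; for larger $\tau$ the bound follows from $\Gap\ge1$. The function will offer two tests. Against every pair, one of them works when run on fresh samples. With a single sample, a small hidden perturbation spoils both.

\paragraph{The function.}
Put $\theta\coloneqq\tau/\alpha$ and $\kappa\coloneqq\min\{1,\ln\theta\}/12$. An input consists of two lists, each of $L$ symbols from $\{0,+,-\}$. A symbol is encoded by two bits, which say whether it is $+$ and whether it is $-$. An input has \emph{profile} $(p_1,p_2)$ if the frequencies of $+$ and $-$ are
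\[
\tau p_1,\ \ \tau(2-p_1)\quad\text{in list 1},\qquad
\sqrt\tau\,p_2,\ \ \sqrt\tau\,(2-p_2)\quad\text{in list 2}.
\]
The $1$-inputs have profile $(1,1)$. The $0$-inputs have one of the two profiles
\[
p_1=\theta^{-1}(1+w),\qquad p_2=\theta^{-1/2}(1-w),\qquad w=\kappa\pm\sqrt{3\kappa}.
\]
Since $|w|\le7/12$, both numbers lie in $(0,2)$. Counts of $+$ are rounded up in $1$-inputs, and all other nonzero counts are rounded down. Every $0$-input has fewer $+$ symbols than a $1$-input in at least one list, so the function is well defined for large $L$.

\paragraph{Many samples.}
Let $\bar w$ be the mean of $w$ under $\D_0$. If $\bar w\le0$, accept iff a random symbol of list~1 is $+$. If $\bar w>0$, read a random symbol of list~2 in each of two samples, and accept iff both are $+$. Under $\D_1$ we accept with probability at least $\tau$. Under $\D_0$ we accept with probability at most $\alpha(1+\bar w)$ in the first case and $\alpha(1-\bar w)^2$ in the second. Hence $\Corr_{\alpha,\beta}(f)\le2$.

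\paragraph{One sample.}
Suppose $\R_{\alpha,\beta}(f)\le q$ for arbitrarily large $L$. Shuffle both lists uniformly, and for $0$-inputs choose the sign in $w$ uniformly. The algorithm can be simulated from the first $q$ symbols of each list. As $L\to\infty$, these $2q$ symbols become independent given the profile. Let $P_0,P_1$ be their limiting distributions, let $\Lambda\coloneqq P_0/P_1$, and let $\theta'\coloneqq\theta/(1+\kappa)\ge1$. The error guarantees imply
\begin{equation}\label{eq:hockey}
\frac{\tau\kappa}{1+\kappa}=\tau-\theta'\alpha\le\E_{P_1}(1-\theta'\Lambda)_+ .
\end{equation}
Here $\Lambda$ is the average over $w$ of a product, with a factor $p_i$ for each $+$ in list $i$ and a factor $2-p_i$ for each $-$. Let $k_i$ be the number of nonzero symbols seen in list $i$, and let $k\coloneqq k_1+k_2$.

\begin{claim}
If $2k_1+k_2\le2$, then $\theta'\Lambda\ge1$. In every case, $(1-\theta'\Lambda)_+\le27\kappa k$.
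\end{claim}

\begin{proof}
The mean of $p_1$ is $1/\theta'\le1$. The mean of $p_2$ is $\bar p\coloneqq\theta^{-1/2}(1-\kappa)\le1$, and its variance is $3\kappa/\theta$. For the first statement we need $\theta\Lambda\ge1+\kappa$, and there are four cases.
\begin{itemize}
\item No $+$ is seen. Then $\Lambda\ge1$ by Jensen's inequality.
\item One $+$ is seen in list 1. Then $\theta\Lambda=1+\kappa$.
\item Two $+$ are seen in list 2. Then $\theta\Lambda=(1-\kappa)^2+3\kappa\ge1+\kappa$.
\item One $+$ is seen in list 2, possibly with one $-$. Then $\Lambda$ equals $\bar p$ or $\bar p(2-\bar p)-3\kappa/\theta$. Using $\sqrt\theta\ge1+6\kappa$, we get $\theta\Lambda\ge(1+6\kappa)(1-\kappa)-3\kappa\ge1+\kappa$.
\end{itemize}
For the second statement we may assume $k\ge1$ and $27\kappa<1$, so that $\ln\theta=12\kappa$. For the two values of $w$, each factor of the product takes the values $a\pm d$, where $a\ge1-12\kappa$ and $d^2\le3\kappa$. Thus $a^2-d^2\ge1-27\kappa$. The AM--GM inequality over the two values of $w$ gives $\Lambda\ge(1-27\kappa)^{k/2}\ge1-27\kappa k$.
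\end{proof}

If $2k_1+k_2\ge3$, then $k\le2k_1(k-1)+\frac12k_2(k_2-1)(k_2-2)$, and the right side is never negative. Under $P_1$, the counts $k_1$ and $k_2$ are independent binomials with $q$ trials and success probabilities $2\tau$ and $2\sqrt\tau$. So the right side has expectation at most
\[
8q^2\tau^2+8q^2\tau^{3/2}+4q^3\tau^{3/2}\le20q^3\tau^{3/2}.
\]
Now (\ref{eq:hockey}) and the claim give $\tau/(1+\kappa)\le540\,q^3\tau^{3/2}$, so $q\ge\tau^{-1/6}/10$. Hence $\Gap(\alpha,\beta)\ge\tau^{-1/6}/20$, which completes the proof of Theorem~\ref{thm:unequal}.

\section{Extension 2: Many Outputs}\label{sec:many}

\subsection{Upper bound}

It suffices to treat $0<\eps\le1/16$. Indeed, for a fixed family, the minimax theorem gives a randomized tree of depth $\Corr^*_{1/3}(f)$ that errs with probability at most $1/3$ for every $y$. A plurality vote then shows that $\Corr^*_{1/16}(f)\le O(\Corr^*_{1/3}(f))$.

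Let $h\coloneqq\Corr^*_\eps(f)$. Define $s\in(0,1/2]$ by $2^{-1/s}=4\eps$, and put
\[
\Phi(a)\coloneqq\Big(\sum_{y\ne y'}(a_ya_{y'})^{s/2}\Big)^{1/s},\qquad
c\coloneqq\frac1{300},\qquad\lambda\coloneqq\frac c{sh},\qquad q\coloneqq h+\lceil1500\,h\ln m\rceil .
\]
We assume $\R_\eps(f)>q$ and derive a contradiction.

\paragraph{The family and the prior.}
By Yao's principle, there is a distribution $\mu'$ on which every depth-$q$ tree has error above $\eps$. The value $\Phi(a)$ is at least the second largest entry of $a$, so $\sum_ya_y-\max_ya_y\le m\Phi(a)$. Therefore $V_q(\mu')>\eps/m\ge m^{-3/s}$. Since $\Phi(\mu')\le m^{2/s}$, we obtain
\[
V_q(\mu')>m^{-5/s}\Phi(\mu')\ge e^{-\lambda(q-h)}\Phi(\mu').
\]
Lemma~\ref{lem:responder} supplies a responder $Q$ and a measure $\mu=\sum_ya_y\D_y$, where $\D_y$ is arbitrary if $a_y=0$.

Let $\omega$ be the distribution on ordered pairs $y\ne y'$ proportional to $(a_ya_{y'})^{s/2}$. Our prior $\nu$ is its marginal. As $\omega$ is symmetric and avoids the diagonal, $\nu(y)\le1/2$ for all $y$. For a path $v$ with $|v|\le h$ and $Q(v)>0$, put $\xi_y(v)\coloneqq(\D_y(v)/Q(v))^s$. By AM--GM and Lemma~\ref{lem:responder},
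\begin{equation}\label{eq:xi}
\E_{y\sim\nu}\,\xi_y(v)\ge\E_\omega\sqrt{\xi_y(v)\xi_{y'}(v)}
=\Big(\frac{\Phi(\mu[v])}{\Phi(\mu)Q(v)}\Big)^s\ge e^{-2s\lambda|v|}\ge1-\frac{2c|v|}h .
\end{equation}

\paragraph{Most values stay plausible.}
Run any many-sample tree of depth $h$ against independent copies of $Q$, and draw $y\sim\nu$ independently. Let $Z_j\coloneqq\xi_y(v_j)$, where $v_j$ is the current path in sample $j$, and let $Z\coloneqq\prod_jZ_j$. By (\ref{eq:xi}), at the leaf we have
\begin{equation}\label{eq:loss}
\sum_j\E(1-Z_j)\le2c .
\end{equation}
Condition on $y$ and the past. A query to sample $j$ multiplies both $Z_j$ and $Z$ by a factor $\zeta\ge0$ with $\E\,\zeta^{1/s}\le1$ (take $\zeta=1$ if $Z_j=0$). Since $1/s\ge2$, we have $\E\,\zeta\le1$ and $\E\,\zeta^2\le1$. So $Z,Z_1,\ldots,Z_k$ and their squares are supermartingales that start at $1$.

Stop as soon as one of $Z,Z_1,\ldots,Z_k$ leaves $[1/2,3/2]$, or else at the leaf. By the supermartingale property, (\ref{eq:loss}) also holds at the stopping time. Before stopping we have $Z\le3Z_j$ for every $j$. So at each step the expected decrease of $Z$ is at most three times that of $\sum_jZ_j$, and hence $\E(1-Z)\le6c$ at the stopping time.

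Each stopped variable $U$ has $\E\,U^2\le1$. Thus $\E(1-U)^2\le2\,\E(1-U)$, and $\Pr[|1-U|>1/2]\le8\,\E(1-U)$. By a union bound, some variable leaves the interval with probability at most $8(2c+6c)<1/4$.

So with probability above $3/4$ we reach a leaf $\ell$ with $Z\ge1/2$, which means $\D_y^k(\ell)\ge4\eps\,Q(\ell)$. The output at $\ell$ is independent of $y$, so it differs from $y$ with probability at least $1/2$. Both events occur with probability above $1/4$. The true error of the tree is therefore
\[
\sum_y\nu(y)\sum_{\ell\text{ with output}\,\ne\,y}\D_y^k(\ell)>4\eps\cdot\tfrac14=\eps .
\]
This contradicts the definition of $h$, and proves the first item of Theorem~\ref{thm:many}.

\subsection{A matching example}

We may assume $m=2^d$ with $d$ large. Put $N\coloneqq d^2$ and $q\coloneqq\lfloor dN/100\rfloor$. The input will contain a table in which each row hides a pointer to the answer among noise. In one sample, a whole row reveals about one bit of the answer. With many samples, the noise either averages out and exposes a pointer, or it depends on the answer and is itself informative.

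\paragraph{The function.}
For each value $y\in[m]$ and each row $i\in[36d]$, fix a \emph{key} $(u_i(y),b_i(y))\in[N]\times\{0,1\}$. An input with value $y$ has three parts.
\begin{itemize}
\item A \emph{table} $x\in\{0,1\}^{36d\times N}$ with $x_{i,u_i(y)}=b_i(y)$ for every $i$.
\item For each cell $(i,u)$, a \emph{drawer} of $d$ slots. For every $i$, exactly one slot in the drawer $(i,u_i(y))$ holds $y$. All other slots are blank. A slot is encoded by a flag bit and $d$ further bits, all zero if it is blank.
\item An \emph{indicator} in $\{0,1\}^m$ whose only $1$ is at position $y$.
\end{itemize}

\paragraph{Choosing the keys.}
For a table $c$, call $y$ \emph{exceptional} if $b_i(y)=c_{i,u_i(y)}$ holds in fewer than a third of the rows.

Next let $A$ be an assignment to at most $q$ cells, and let $B$ be a set of at most $q$ slots. Let $t(y)$ be the number of cells $(i,u_i(y))$ that $A$ assigns. Let $\Gamma(y)$ be the probability of avoiding $B$ when one slot is picked uniformly and independently in each drawer $(i,u_i(y))$. Define $g_{A,B}(y)\coloneqq2^{t(y)}\Gamma(y)$ if $t(y)\le d/4$ and $A$ gives each of those cells the value $b_i(y)$. Otherwise define $g_{A,B}(y)\coloneqq0$.

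\begin{claim}\label{cl:keys}
The keys can be chosen so that
\begin{enumerate}
\item[(i)] every table $c$ has fewer than $36N$ exceptional values, and
\item[(ii)] $\frac1m\sum_yg_{A,B}(y)\ge0.9$ for all $A$ and $B$.
\end{enumerate}
\end{claim}

\begin{proof}
Choose all keys uniformly and independently. For a fixed $c$, Hoeffding's inequality shows that each $y$ is exceptional with probability at most $e^{-2d}$, independently of the others. So (i) fails with probability at most
\[
2^{36dN}(me^{-2d})^{36N}=(4/e^2)^{36dN}=o(1).
\]
For fixed $A$ and $B$, the values $g_{A,B}(y)$ are independent and lie in $[0,m^{1/4}]$. Averaging over the bits $b_i(y)$ cancels the factor $2^{t(y)}$. By Markov's inequality and a union bound over $B$,
\[
\E\,g_{A,B}(y)\ge1-\frac{q/N}{d/4}-\frac q{Nd}\ge0.95 .
\]
By Hoeffding's inequality, the average over $y$ is below $0.9$ with probability at most $e^{-\sqrt m/200}$. There are only $2^{O(d^4)}$ choices of $(A,B)$, so (ii) also fails with probability $o(1)$.
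\end{proof}

\paragraph{One sample is hard.}
Choose $y$, the unconstrained table bits, and the occupied slots uniformly at random. Consider a tree of depth $q$ that never repeats a query. Call a leaf \emph{dull} if all its queries outside the table were answered $0$.

For a dull leaf, let $A$ be its assignment to the table and let $B$ be the set of slots it touches. Let $U$ consist of its output and the indicator positions it queries. Given $y\notin U$, this leaf is reached with probability at least $2^{-|A|}g_{A,B}(y)$, and its output is wrong.

The dull leaves are the leaves of a decision tree on the table, so their weights $2^{-|A|}$ sum to $1$. By (ii), the error is at least $0.9-(q+1)m^{1/4}/m>1/3$. Hence $\R(f)>q=\Omega(d^3)$.

\paragraph{Many samples are easy.}
Fix any prior and any family $(\D_y)_y$. The algorithm works in rounds, each on fresh samples. At the start of a round, let $\pi$ be the posterior distribution of $y$. Let $c_{i,u}$ be a value that the cell $(i,u)$ takes with probability at most $1/2$ when $y\sim\pi$ and the sample is drawn from $\D_y$. Call the cell \emph{heavy for $y$} if it equals $c_{i,u}$ with probability at least $3/4$ under $\D_y$.

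\begin{enumerate}
\item If some cell is heavy with probability at least $1/d$ over $y\sim\pi$, query it in one fresh sample.
\item Otherwise make an \emph{attempt}. Query the indicator at all values that are exceptional for $c$. Then pick a uniformly random row $i$. For each $u$, query $(i,u)$ in fresh samples until an answer differs from $c_{i,u}$ or $d$ answers have agreed. In the latter case the cell \emph{survives}, and we read the flags of its drawer in one sample. Stop as soon as $y$ is found in the indicator or read from a flagged slot.
\end{enumerate}

By Pinsker's inequality, the answer in a round of the first kind has mutual information at least $2\cdot\frac1d\cdot(\frac14)^2=\frac1{8d}$ with $y$, given the past. The entropy of $y$ is at most $d$ nats. So the expected number of such rounds is at most $8d^2$.

An attempt certainly finds an exceptional $y$. For any other $y$, the chosen row has $b_i(y)=c_{i,u_i(y)}$ with probability at least $1/3$. In that case the cell $(i,u_i(y))$ survives and $y$ is found. So there are at most $3$ attempts in expectation.

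It remains to bound the expected cost of an attempt, given the past. The indicator costs at most $36N$ queries by (i). The chosen row has at most $N/d=d$ heavy cells in expectation, and each costs at most $d$ queries. Every other cell costs at most $4$ queries in expectation, and it survives with probability at most $(3/4)^d\le1/N$. So at most $d+1$ drawers are opened in expectation, at $d$ queries each, and reading $y$ costs $d$ more. The total is $O(d^2)$.

The algorithm never errs and makes $O(d^2)$ queries in expectation. Truncating it at three times its expected cost and fixing its coins gives $\Corr^*_{1/3}(f)=O(d^2)$. This completes the proof of Theorem~\ref{thm:many}.

\section{Application: Selection Problem}\label{sec:sel}

\begin{proof}[Proof of Corollary~\ref{cor:sel}]
Solving the first sample shows that $\Sel_\eps(f)\le\R_\eps(f)$. For the converse we adapt the reduction through bi-correlated samples from~\cite{BDG+20}.

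Given a pair, let $\D\coloneqq\frac12\D_0+\frac12\D_1$. Let $T$ be a tree of depth $\Sel_\eps(f)$ that solves selection on $\D^k$ with error $\eps$. The distribution $\D^k$ is the average of $\D_\bb$ over all $\bb\in\{0,1\}^k$. Let $E_\bb$ be the set of leaves whose output $(i,a)$ satisfies $a=b_i$. These are the correct leaves under $\D_\bb$ and the incorrect ones under $\D_{\bar\bb}$. Hence
\[
\E_\bb\big[\D_\bb(E_\bb)-\D_{\bar\bb}(E_\bb)\big]\ge1-2\eps .
\]
So some $\bb$ has $\TV_T(\D_\bb,\D_{\bar\bb})\ge1-2\eps$, and Lemma~\ref{lem:general} gives $\R_\eps(f)\le O(\Sel_\eps(f))$.
\end{proof}

\end{document}
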